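\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Standing Notations}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\sM}{\mathsf{M}}\newcommand{\z}{\zeta}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Trd}{Trd}\DeclareMathOperator{\Nrd}{Nrd}

\title[Birational types for groups of order $128$]
{Birational types of fields of invariants for groups of order $128$
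with non-trivial unramified Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bC(G)$ be the field of invariants of the regular representation of a
finite group $G$. Hoshi proved that if $G$ has order $128$ and
$\Br_\nr(\bC(G))\neq 0$, then $\bC(G)$ is stably isomorphic to one of three
explicit fields $L^{(1)}$, $L^{(2)}$, $L^{(3)}$. He left open whether $L^{(1)}$
and $L^{(2)}$ are stably isomorphic. We prove that they are not, although their
unramified cohomology groups agree in every degree. The two fields are
separated by a filtration on the Brauer group which is defined by valuations
extending the $2$-adic valuation. We deduce that the fields $\bC(G)$ in
question form exactly three classes, up to isomorphism as well as up to stable
isomorphism. We also classify the fields of invariants of all direct products
of these groups up to stable isomorphism.
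\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\bC(G)$ be the field of $G$-invariant rational
functions on the regular representation. Noether's problem is to decide whether
$\bC(G)$ is rational, i.e.\ purely transcendental, over $\bC$. When it is not,
one would like to know which field it is. Two extensions of $\bC$ are called
{\it stably $\bC$-isomorphic} if they become $\bC$-isomorphic after finitely many
variables are adjoined to each.

The first non-rational fields $\bC(G)$ were found by Saltman \cite{Sal84}. He
used the unramified Brauer group $\Br_\nr$, which is invariant under stable
$\bC$-isomorphism. The unramified cohomology groups $H^i_\nr$ of
Colliot-Th\'el\`ene and Ojanguren \cite{CTO89} extend this invariant to all degrees.

\begin{theorem}[Bogomolov \cite{Bog88}]
The group $\Br_\nr(\bC(G))$ is naturally isomorphic to the group $B_0(G)$ of
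classes in $H^2(G,\bC^\times)$ which vanish on every abelian subgroup of $G$
generated by two elements.
\end{theorem}

The field $\bC(G)$ is rational for $2$-groups of order at most $32$
\cite{CHKP08}. Among the groups of order $64$, those with $B_0(G)\neq0$ form the
single isoclinism family $\Phi_{16}$ \cite{CHKK10}. They give only one field up
to stable isomorphism, since Bogomolov and B\"ohning \cite{BB13} showed that
isoclinic groups have stably $\bC$-isomorphic fields of invariants.

\medskip
{\it Groups of order $128$.}
There are $115$ isoclinism families $\Phi_j$ in this order \cite{JNO90}. By
Moravec \cite{Mor12} and Jezernik and Moravec \cite{JM13}, $B_0(G)\neq0$ holds
exactly for the eleven families of Table 1. We sort them into three {\it types}.
They contain $230$ groups. (The total is printed as $220$ in the arXiv version
of \cite{Hos16}, but the entries of the table there add up to $230$.)

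\begin{table}[h]
\begin{tabular}{|c|l|c|c|}\hline
Type & Families & $B_0(G)$ & Groups\\\hline
$1$ & $\Phi_{16},\Phi_{31},\Phi_{37},\Phi_{39},\Phi_{43},\Phi_{58},\Phi_{60},\Phi_{80}$
& $C_2$ & $192$\\
$2$ & $\Phi_{106},\Phi_{114}$ & $C_2$ & $4$\\
$3$ & $\Phi_{30}$ & $C_2\times C_2$ & $34$\\\hline
\end{tabular}
\medskip
\caption{The groups of order $128$ with $B_0(G)\neq 0$}
\end{table}

\begin{definition}[Hoshi \cite{Hos16}]\label{defL}
Put $L^{(1)}=\bC(X_1,\dots,X_4)^{\langle\tau\rangle}$ and
$L^{(2)}=\bC(X_1,\dots,X_6)^{\langle\rho\rangle}$, where $\tau$ and $\rho$ are
the following automorphisms of orders $2$ and $4$:
\begin{align*}
\tau:\ &X_1\mapsto -X_1,\ X_2\mapsto \frac{X_4}{X_2},\
X_3\mapsto \frac{(X_4-1)(X_4-X_1^2)}{X_3},\ X_4\mapsto X_4,\\
\rho:\ &X_1\mapsto X_2\mapsto -X_1,\ X_3\leftrightarrow X_4,\
X_5\mapsto X_6\mapsto\frac{(X_1^2X_2^2-1)(X_1^2X_3^2+X_2^2-X_3^2-1)}{X_5}.
\end{align*}
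The field $L^{(3)}$ is the fixed field of a certain action of $C_2\times C_2$ on
$\bC(X_1,\dots,X_7)$, whose formulas we will not need.
\end{definition}

\begin{theorem}[{Hoshi \cite[Theorem 2.1]{Hos16}}]\label{thH}
Every family of type $m$ contains a group $G$ of order $128$ such that $\bC(G)$ is
rational over a subfield $\bC$-isomorphic to $L^{(m)}$. In particular,
$\Br_\nr(L^{(1)})\simeq\Br_\nr(L^{(2)})\simeq C_2$ and
$\Br_\nr(L^{(3)})\simeq C_2\times C_2$.
\end{theorem}

Thus there are two or three stable isomorphism classes. Whether $L^{(1)}$ and
$L^{(2)}$ are stably $\bC$-isomorphic is left open in \cite{Hos16} and in the
survey \cite{Hos20}. Our main theorem settles this question, and gives the
classification up to isomorphism too.

\begin{theorem}\label{thm}
The fields $L^{(1)}$ and $L^{(2)}$ are not stably $\bC$-isomorphic.
For groups $G$ and $G'$ of order $128$ with $B_0(G)\neq0$, the following
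conditions are equivalent:\\
{\rm (i)} $\bC(G)$ and $\bC(G')$ are $\bC$-isomorphic;\\
{\rm (ii)} $\bC(G)$ and $\bC(G')$ are stably $\bC$-isomorphic;\\
{\rm (iii)} $B_0(G')\neq0$, and $G$ and $G'$ have the same type.
\end{theorem}

For the case of a negative answer, Hoshi proposed computing the higher
unramified cohomology of the two fields. It turns out not to distinguish them.

\begin{theorem}\label{thcoh}
Let $m=1$ or $2$. Then $H^i_\nr(L^{(m)},\bQ/\bZ)=0$ for all $i\geq3$.
Consequently $H^i_\nr(L^{(1)},\mu_N^{\otimes j})\simeq
H^i_\nr(L^{(2)},\mu_N^{\otimes j})$ for all $i$, $j$ and $N$.
\end{theorem}

Moreover, the three types are independent under direct products.

\begin{theorem}\label{thprod}
Let $G$ and $G'$ be direct products of finitely many groups from Table $1$.
Then $\bC(G)$ and $\bC(G')$ are stably $\bC$-isomorphic if and only if $G$ and
$G'$ have the same number of factors of type $m$ for each $m=1,2,3$.
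\end{theorem}

Unramified cohomology is defined by valuations which are trivial on $\bC$. We use
valuations which are not. Fix a real valuation $v$ of $\bC$ extending the
$2$-adic valuation of $\bQ$, with $v(2)=1$.

\begin{definition}\label{defU}
Let $M$ be a field containing $\bC$, and let $r>0$. For a real valuation $w$ of $M$
extending $v$, let $U^r_w(M)$ be the subgroup of $\Br(M)$ generated by the
quaternion classes $(1-f,g)$ with $f\in M$, $w(f)\geq r$ and $g\in M^\times$.
Define
\[
U^r(M)=\bigcap_w U^r_w(M),
\]
where $w$ runs over all such valuations.
\end{definition}

The subgroups $U^r\cap\Br_\nr$ are preserved by stable $\bC$-isomorphisms
(Lemma \ref{leminv}). The key to Theorem \ref{thm} is the following computation.

\begin{theorem}\label{thU}
Let $\beta_m$ be the non-zero element of $\Br_\nr(L^{(m)})$ for $m=1,2$. Then\\
{\rm (i)} $\beta_1\in U^1(L^{(1)})$;\\
{\rm (ii)} $\beta_2\notin U^r(L^{(2)})$ for every $r>2/3$.
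\end{theorem}

For a single discrete valuation, the filtration by symbols and its study through
differential forms are due to Bloch and Kato \cite{BK86} and Kato \cite{Kat89}.
Bright and Newton \cite{BN23} apply Kato's theory to Brauer groups of $p$-adic
varieties. Differential forms modulo $2$ also underlie Totaro's obstruction to
stable rationality \cite{Tot16}, which builds on work of Koll\'ar. The proof of
Theorem \ref{thcoh} follows the method of Voevodsky \cite{Voe03}; see Kahn and
Sujatha \cite{KS00} for motivic computations of the unramified cohomology of
quadrics. For Theorem \ref{thprod} we also count Brauer classes of given index,
as Ershov \cite{Ers26} does for products of symmetric powers.

We do not classify the fields $\bC(G)$ with $|G|=128$ and $B_0(G)=0$. Also, our
method does not separate the analogues of $L^{(1)}$ and $L^{(2)}$ in odd
characteristic.

\begin{notation}
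Apart from the residue fields of valuations extending $v$, all fields in the
proofs contain $\bC$. In particular $-1$ and $2$ are squares. We write
$\z=\sqrt{-1}$. The class of the quaternion algebra with parameters $f,g$ is
$(f,g)$, so that $(f,f)=(f,1-f)=0$ and $(f,g)=(f+g,fg)$ whenever the entries are
non-zero. The reduced trace and norm are $\Trd$ and $\Nrd$. Weil restriction is
denoted by $R_{E/k}$.
\end{notation}

\section{Proof of Theorem \ref{thm}}\label{sec2}

We begin with three general lemmas.

\begin{lemma}\label{leminv}
Let $M\subset M'$ be fields containing $\bC$, and let $\alpha\in\Br(M)$.
If $\alpha\in U^r(M)$, then $\alpha_{M'}\in U^r(M')$. The converse holds if
$M'=M(t_1,\dots,t_l)$ is rational over $M$.
\end{lemma}

\begin{proof}
The first assertion follows by restricting valuations to $M$. For the second, we
may assume that $M'=M(t)$. Given $w$ on $M$, extend it by
$w(\sum c_jt^j)=\min_j w(c_j)$. Write $\alpha_{M'}=\sum_j(1-f_j,g_j)$ with
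$f_j\neq0$ and $w(f_j)\geq r$. The residue field of $v$ is infinite, so there is
$t_0\in\bC$ with $v(t_0)=0$ such that all the $f_j$, $g_j$ are defined and non-zero
at $t_0$ and $w(f_j(t_0))=w(f_j)$. The Brauer group of the local ring
$M[t]_{(t-t_0)}$ injects into $\Br(M')$. Hence we may specialize, and obtain
$\alpha=\sum_j(1-f_j(t_0),g_j(t_0))\in U^r_w(M)$.
\end{proof}

\begin{lemma}\label{lemsplit}
Let $M$ be complete for a real valuation $w$ extending $v$. If $f,g\in M^\times$
satisfy $w(f)>0$, $w(g)>0$ and $w(fg)>2$, then $(1-f,1-g)=0$.
\end{lemma}

\begin{proof}
Since $w(fg)>w(4)$, the element $1-fg=(1-f)+f(1-g)$ is a square.
Hence $0=(1-f,f(1-g))=(1-f,1-g)$.
\end{proof}

The next lemma is the theorem of Bogomolov and B\"ohning \cite{BB13} with control
on the number of variables.

\begin{lemma}\label{lemiso}
If $G$ and $G'$ are isoclinic finite groups of the same order, then $\bC(G)$ and
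$\bC(G')$ are $\bC$-isomorphic.
\end{lemma}

\begin{proof}
Put $\bar G=G/Z(G)$. Consider the $\bar G$-varieties $\bP(W)$, where $W$ is an
irreducible representation of $G$. Let $\Pi_G$ be the product of one variety from
each isomorphism class. The action of $\bar G$ on $\Pi_G$ is faithful, because an
element which is scalar in every irreducible representation is central.

We claim that $\bC(G)$ is rational over $\bC(\Pi_G)^{\bar G}$. By
\cite[Theorem 3.1]{AHK00}, if a finite group acts on $M(t)$, preserves $M$ and
multiplies $t$ by elements of $M^\times$, then the fixed field of $M(t)$ is rational
over that of $M$. Decompose the regular representation into irreducibles $W_j$ and
apply this once for each $j$. It follows that $\bC(G)$ is rational over
$\bC(\prod_j\bP(W_j))^{\bar G}$. The generic fibre of the projection
$(\prod_j\bP(W_j))/\bar G\to\Pi_G/\bar G$ is a product of Severi--Brauer varieties.
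It has a rational point, since each omitted factor is equivariantly isomorphic to
a factor of $\Pi_G$. So it is rational, and the claim follows.

Now identify $\bar G$ with $G'/Z(G')$ by an isoclinism, and put
$P=G\times_{\bar G}G'$. The group $[P,P]$ is the graph of an isomorphism
$[G,G]\simeq[G',G']$. Hence it meets the central subgroup
$Z(G)\times1=\ker(P\to G')$ trivially. For an irreducible representation $W$ of
$G$, the central character therefore extends to a linear character $\psi$ of $P$.
Then $W\otimes\psi^{-1}$ is an irreducible representation of $G'$ with the same
projective space as $W$. By symmetry, $\Pi_G\simeq\Pi_{G'}$ as $\bar G$-varieties.
Thus $\bC(G)$ and $\bC(G')$ are rational extensions of the same field, of the same
transcendence degree.
\end{proof}

We now describe $L^{(1)}$ and $L^{(2)}$ by means of a single conic. Let
$E=\bC(x,y)$, and let $\sigma:x\mapsto y\mapsto-x$ be the automorphism of order
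$4$. Put
\[
F_1=K=E^{\langle\sigma^2\rangle}=\bC(x^2,xy),\qquad F_2=F=E^{\langle\sigma\rangle},
\]
\[
a=1-x^2,\qquad b=1-y^2,\qquad d=x^2y^2,\qquad \beta=(a+b,\,dab)\in\Br(F).
\]
Then $K=F(\sqrt d)$ and $\beta_K=(a,b)$. Let $\cC$ be the conic over $F$ with class
$\beta$, and put
\[
Y_m=R_{E/F_m}(\cC_E)\qquad(m=1,2).
\]
The residue of $\beta_E$ along $x=1$ is $1-y^2$, so $\cC(E)=\emptyset$.

\begin{proposition}\label{propmodel}
For $m=1,2$, the field $L^{(m)}$ is $\bC$-isomorphic to $F_m(Y_m)$.
\end{proposition}

\begin{proof}
Let $Q$ be the quadric surface over $K$ defined by the form
$\langle1,a,b,x^2ab\rangle$. Its discriminant extension is $E=K(x)$, over which the
form becomes the norm form of $(a,b)$. By the classification of quadric surfaces
\cite[\S15]{KMRT98}, we have $Q\simeq Y_1$. Hence $R_{K/F}Q\simeq Y_2$.

Let $m=1$. Put $\mu=(X_2+X_4/X_2)/2$ and $\theta=(X_2-X_4/X_2)/2$. Then
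$\theta^2=\mu^2-X_4$ and $\tau(\theta)=-\theta$. Write $X_1=\theta z_1$ and
$X_3=z_2+\theta z_3$ with $z_1,z_2,z_3$ fixed by $\tau$. Then
$L^{(1)}=\bC(X_4,\mu,z_1,z_2,z_3)$, with the relation
\[
z_2^2-\theta^2z_3^2=(X_4-1)(X_4-\theta^2z_1^2).
\]
Identify $\bC(X_4,\mu)$ with $K$ by $X_4=x^2$ and $\mu=x/y$. Then $\theta^2=\mu^2b$,
and the relation defines the quadric of $\langle1,b,x^2a,ab\rangle$. Multiplying
this form by $b$, we see that the quadric is $Q$.

Let $m=2$. Identify $\bC(X_1,X_2)^{\langle\rho^2\rangle}=\bC(X_1^2,X_1X_2)$ with $K$ by
\[
xy=X_1X_2,\qquad x^2=\frac{X_1^2X_2^2-X_1^2}{1-X_1^2}.
\]
Then
\[
d=X_1^2X_2^2,\qquad a=\frac{1-d}{1-X_1^2},\qquad b=\frac{1-d}{1-X_2^2},\qquad
X_1^2=-\frac{x^2b}{a},
\]
and $\rho$ acts on $K$ as $\sigma$ does. Put $z_1=X_3$ and write $X_5=z_2+X_1z_3$
with $z_2,z_3$ fixed by $\rho^2$. The formula for $X_5\rho^2(X_5)$ reads
\[
z_2^2+\frac{x^2b}{a}z_3^2=(1-d)^2\Bigl(\frac{z_1^2}{a}+\frac1b\Bigr),
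\]
which is again an equation of $Q$. The fixed field of $\rho^2$ is generated over $K$
by the $z_j$ and the $\rho(z_j)$. It is the function field of
$Q\times{}^\sigma Q$, and $\rho$ exchanges the two sets of coordinates. Therefore
$L^{(2)}=F(R_{K/F}Q)$.
\end{proof}

From now on we identify $L^{(m)}$ with $F_m(Y_m)$. Over an algebraic closure,
$Y_m$ becomes $\bar Y_m=\bar\cC^{\,n}$ with $n=2^m$, and the Galois group permutes the
factors cyclically. Let $P_1,\dots,P_n$ be the projections, and let $h_j$ be the
class of a fibre of $P_j$. The class $h_1+\dots+h_n$ is represented over $F_m$ by
the divisor $\{P_1=P_2\}$ if $n=2$, and by $\{P_1=P_3\}\cup\{P_2=P_4\}$ if $n=4$.

\begin{proposition}\label{propgen}
For $m=1,2$, the image of $\beta$ in $\Br(L^{(m)})$ is $\beta_m$.
\end{proposition}

\begin{proof}
The Galois invariants of ${\rm Pic}(\bar Y_m)$ are generated by $h_1+\dots+h_n$, so
they come from ${\rm Pic}(Y_m)$. Hence $\Br(F_m)\to\Br(L^{(m)})$ is injective, and the
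image of $\beta$ is non-zero. By Theorem \ref{thH}, it remains to show that it is
unramified.

Suppose that it has a non-trivial residue $e\in\kappa^\times/\kappa^{\times2}$ at a
discrete valuation trivial on $\bC$, with completion $\kappa((t))$. Let
$\kappa'\subset\bar\kappa$ be the fixed field of one $\kappa$-automorphism moving
$\sqrt e$, and put $M=\kappa'((t))$. Then $\beta_M\neq0$. The absolute Galois
group of $\kappa'$ is procyclic. Hence a finite extension $N$ of $M$ has either
two square classes, or four square classes on which the symbol is alternating and
non-degenerate. In both cases, for a non-square $c\in N$, every non-zero norm from
$N(\sqrt c)$ lies in $N^{\times2}\cup cN^{\times2}$.

Embed $E$ in $\bar M$ over $F_m$. Since $Y_m(M)\neq\emptyset$, the field $ME$ splits
$\beta$. So ${\rm Gal}(ME/M)$ is non-trivial and contains $\sigma^2$. Thus $ME=N(x)$ is
quadratic over $N=MK$. The elements $a$ and $b$ are the norms of $1-x$ and $1-y$, so
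they lie in $N^{\times2}\cup x^2N^{\times2}$.

If $N=M$, this gives $\beta_M=(a,b)=0$. Otherwise $\sigma$ generates
${\rm Gal}(N/M)$, and $b=\sigma(a)$. If $a=x^2h^2$ with $h\in N$, then
$dab=(dh\sigma(h))^2$ is a square in $M$, and $\beta_M=0$. If $a=h^2$, where
$h=c_0+c_1xy$ with $c_0,c_1\in M$, then $ab$ is a square in $M$ and
$\beta_M=(2(c_0^2+dc_1^2),d)=0$. Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thU}]
We treat the two fields in turn.

\medskip
Case 1: the field $L^{(1)}$.

Put $M=L^{(1)}$, and let $w$ be a real valuation of $M$ extending $v$. Let $D$ be
the quaternion division algebra over $M$ with class $\beta_1=(a,b)$. The quadratic
extension $M(x)$ splits $D$, so we regard it as a subfield of $D$. With
$\mu=x/y\in M$, define
\[
\eta_1=1-x,\qquad \eta_2=-\mu(1-y),\qquad \eta_3=\mu-1.
\]
These elements of $M(x)$ have sum $0$, and their norms are $a$, $\mu^2b$ and
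$(\mu-1)^2$. So the conic of $D$ is given by
$\langle\Nrd\eta_1,\Nrd\eta_2,\Nrd\eta_3\rangle$. Renumber the $\eta_j$ so that
$w(\Nrd\eta_3)$ is minimal, and put
\[
\eta=-\eta_1/\eta_3,\qquad A=\Nrd(\eta),\qquad B=\Nrd(1-\eta),\qquad
\varepsilon=1-A-B.
\]
Then $\beta_1=(A,B)$, $w(A)\geq0$ and $w(B)\geq0$. Also $\varepsilon\neq0$, because
$\beta_1\ne0$.

Choose anticommuting $I,J\in D$ with $I^2=A$ and $J^2=B$. A bar denotes quaternion
conjugation. The elements $z=\eta(1-\bar\eta)$ and $q=IJ$ satisfy
\[
\Nrd(z)=\Nrd(q)=AB,\qquad \Trd(z)=\varepsilon,\qquad \Trd(q)=0.
\]
In particular $z\neq q$, so $\delta=\Nrd(z-q)=2AB-\Trd(z\bar q)$ is non-zero.
The element $z-q$ has trace $\varepsilon$ and norm $\delta$. The element
$(z-q)\bar q$ has trace $-\delta$ and norm $AB\delta$.

For any $\xi\in D$ with $\Trd\xi\neq0$, the pure quaternion $2\xi/\Trd\xi-1$ has square
$1-4\Nrd\xi/(\Trd\xi)^2$. Apply this to the two elements above, and note that
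$(I+J)^2=1-\varepsilon$. We find that $1-f_j$ is the square of a pure quaternion for
each of
\[
f_1=\varepsilon,\qquad f_2=\frac{4\delta}{\varepsilon^2},\qquad f_3=\frac{4AB}{\delta}.
\]
Since $f_1^2f_2f_3=16AB$, we have $2w(f_1)+w(f_2)+w(f_3)\geq4$. Hence $w(f_j)\geq1$ for
some $j$. For this $j$ there is $g\in M^\times$ with
$\beta_1=(1-f_j,g)\in U^1_w(M)$. This proves (i).

\medskip
Case 2: the field $L^{(2)}$.

{\it Step 1. Coordinates on $F$.} Define
\[
T=a+b,\qquad W=\frac{\z xy(b-a)-2ab}{T},\qquad V=W-\z.
\]
Put $z=x+\z y$ and $z'=x-\z y$. Then $\sigma(z)=-\z z$ and $\sigma(z')=\z z'$, so
$F=\bC(zz',z^4)$. We have
\[
zz'=2-T,\qquad z^4=4TW+(2-T)^2+8(T-1).
\]
Hence $F=\bC(T,V)$. Using $d=1-T+ab$ and $(b-a)^2=T^2-4ab$, we obtain
\[
T^2(W^2+1-T)=-ab\,(b-a+2\z xy)^2=-ab\,z^4.
\]
Since $z^2/(xy)\in F$, the elements $z^4$ and $d$ have the same square class in $F$.
Therefore
\begin{equation}\label{eqbeta}
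\beta=(T,\ V^2+2\z V-T).
\end{equation}

{\it Step 2. A valuation.} Given $r>2/3$, choose $\nu\in\bQ$ with
\[
\tfrac12<\nu<\tfrac23,\qquad r_0:=2\nu-\tfrac13<r.
\]
Note that $2/3<r_0<1$. Put $s=1-x$ and $u=x-y$, and define $w$ on $E=\bC(s,u)$ by
\[
w\Bigl(\sum c_{jl}s^ju^l\Bigr)=\min_{j,l}\Bigl(v(c_{jl})+\frac j6+l\nu\Bigr).
\]
Write $f\approx g$ if $w(f-g)>w(g)$. Then
\[
a=s(2-s)\approx-s^2,\qquad b-a=u(2x-u)\approx-u^2,\qquad xy-1=-a-xu\approx s^2.
\]
As $w(2a)=4/3>2\nu$, we get $T=2a+(b-a)\approx-u^2$. Next,
\[
TV=-2\z a+\z(xy-1)(b-a)-2ab.
\]
The three terms on the right have values $4/3$, $1/3+2\nu$ and $5/3$, and the first is
strictly the smallest. Thus
\begin{equation}\label{eqTV}
T\approx-u^2,\qquad V\approx-2\z s^2/u^2,\qquad w(T)=2\nu>1,\qquad
w(V)=1-r_0\in(0,\tfrac13).
\end{equation}
Rescale $s$ and $u$ by constants so that they have value $0$. Their residues
$\bar s,\bar u$ are algebraically independent over the residue field of $v$. By
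\eqref{eqTV}, suitable constant multiples of $T$ and $V$ have residues $\bar u^2$ and
$\bar s^2/\bar u^2$, which are also algebraically independent. It follows that
\begin{equation}\label{eqmon}
w\Bigl(\sum c_{jl}T^jV^l\Bigr)=\min_{j,l}w(c_{jl}T^jV^l)\qquad(c_{jl}\in\bC).
\end{equation}
Let $\widehat F\subset\widehat E$ be the completions of $F\subset E$ at $w$.

{\it Step 3. The variety $Y_2$ is rational over $\widehat F$.}
Modulo squares in $E$, the elements $a$ and $b$ are equal to
\[
a'=\frac{x+1}{x-1}=1-\frac2s,\qquad b'=\frac{y+1}{y-1}=1-\frac2{s+u}.
\]
So $\beta_E=(a',b'/a')$. We have $w(1-a')=5/6$ and
\[
w(1-b'/a')=w\Bigl(\frac{2u}{s(s+u)}\Bigr)=\nu+\frac23.
\]
The sum of these two values exceeds $2$. By Lemma \ref{lemsplit}, $\widehat E$ splits
$\beta$. As $E/F$ is Galois, $E\otimes_F\widehat F$ is a product of copies of
$\widehat E$. Hence $Y_2$ becomes a Weil restriction of $\bP^1$ over $\widehat F$, and is
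rational there.

{\it Step 4. We have $\beta_{\widehat F}\notin U^r_w(\widehat F)$.}
Consider the derivations $\partial_1=T\,\partial/\partial T$ and
$\partial_2=V\,\partial/\partial V$ of $F$. By \eqref{eqmon}, the inequality
$w(\partial_jf)\geq w(f)$ holds for polynomials $f$ in $T$ and $V$. It then holds for all
$f\in F$, and the $\partial_j$ extend to $\widehat F$ with the same bound. Let
$\mathcal O$ be the valuation ring of $\widehat F$. The map
\[
\widehat F^\times\times\widehat F^\times\to\mathcal O,\qquad
(f,g)\mapsto\frac{\partial_1f\,\partial_2g-\partial_2f\,\partial_1g}{fg}
\]
is a homomorphism in each variable and vanishes when $f+g=1$. So it factors through
$K_2(\widehat F)$. By Merkurjev's theorem \cite{Mer81}, the quaternion symbol identifies
$K_2(\widehat F)/2$ with the $2$-torsion subgroup ${}_2\Br(\widehat F)$. We obtain a
homomorphism
\[
\phi:{}_2\Br(\widehat F)\to\mathcal O/2\mathcal O.
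\]
If $w(f)\geq r$, then $w(\partial_j(1-f)/(1-f))\geq r$. Hence every representative in
$\mathcal O$ of an element of $\phi(U^r_w(\widehat F))$ has value at least $\min(r,1)$.
By \eqref{eqbeta}, however, $\phi(\beta)$ is represented by
\[
\frac{2V(V+\z)}{V^2+2\z V-T}.
\]
By \eqref{eqTV}, its value is $1+w(V)-2w(V)=r_0<\min(r,1)$. This proves the
assertion of Step 4.

Finally, suppose that $\beta_2\in U^r(L^{(2)})$. By Lemma \ref{leminv}, the image of
$\beta$ lies in $U^r(\widehat F(Y_2))$. By Step 3 and the second part of that lemma,
$\beta_{\widehat F}\in U^r(\widehat F)$. This contradicts Step 4 and proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
A $\bC$-isomorphism between rational extensions of $L^{(1)}$ and $L^{(2)}$ would match
the images of $\beta_1$ and $\beta_2$, as these are the only non-zero unramified
classes. It would also preserve $U^1$. This is impossible by Lemma \ref{leminv} and
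Theorem \ref{thU}.

By Theorem \ref{thH} and Lemma \ref{lemiso}, for every group $G$ of type $m$ the field
$\bC(G)$ is a rational extension of $L^{(m)}$, of transcendence degree $128$ over $\bC$.
So (iii) implies (i), which implies (ii). The group $\Br_\nr$ separates type $3$ from
types $1$ and $2$, and separates all three types from the groups with $B_0=0$.
Together with the first paragraph, this shows that (ii) implies (iii).
\end{proof}

\begin{remark}
(1) Take $\eta=(1-x)/(1-\mu)$ in Case 1, without renumbering. Then $K=\bC(A,B)$ and
$E=K(\sqrt\Delta)$ with $\Delta=A^2+B^2+1-2(A+B+AB)$. Hence $Q$ is defined by
$\langle A,B,AB,\Delta\rangle$. So $L^{(1)}$ is the function field of the special
quadric surface bundle of Hassett, Pirutka and Tschinkel \cite{HPT18}, and $\beta_1$
is the unramified class used there.

(2) Definition \ref{defL} makes sense over any field of characteristic $0$, and the two
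fields are never stably isomorphic over such a field. Indeed, a stable isomorphism
would be defined over a finitely generated subfield, which embeds in $\bC$.
\end{remark}

\section{Proof of Theorem \ref{thcoh}}

Fix $m\in\{1,2\}$, and write $k=F_m$, $Y=Y_m$ and $n=2^m=\dim Y$. The field $k$ and its
finite extensions are function fields of complex surfaces. They have cohomological
dimension $2$, and quadratic forms in five variables over them are isotropic.

We work in the triangulated category of effective motives with
$\bZ_{(2)}$-coefficients, and $\sM(-)$ denotes the motive. Chow groups and motivic
cohomology groups $H^{p,q}$ have $\bZ_{(2)}$-coefficients unless others are shown. For a
smooth projective variety $Z$ over a finite extension $k'$ of $k$, let $\check Z$ be the
\v Cech simplicial scheme with terms $Z,Z^2,Z^3,\dots$. Let $\cH^i$ be the Nisnevich
sheaf associated with $H^i_{\text{\'et}}(-,\bZ/2)$.

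\begin{theorem}[{Voevodsky \cite[Sections 3, 4, 6, 7]{Voe03}}]\label{thV}~\\
{\rm (1)} The map $H^{p,q}(\check Z)\to H^p_{\text{\rm\'et}}(k',\bZ_{(2)}(q))$ is bijective for
$p\leq q+1$ and injective for $p=q+2$. Its target is zero for $p=q+1$. The map
$H^{p,q}(\check Z,\bZ/2)\to H^p(k',\bZ/2)$ is bijective for $p\leq q$ and injective for
$p=q+1$. There is a distinguished triangle $\bZ/2(i-1)\to\bZ/2(i)\to\cH^i[-i]$.\\
{\rm (2)} If $Z$ is a conic, there is a distinguished triangle
$\sM(\check Z)(1)[2]\to\sM(Z)\to\sM(\check Z)$.\\
{\rm (3)} Let $\widetilde H^{p,q}$ be the reduced motivic cohomology modulo $2$ of the cone
of $\check Z\to{\rm Spec}\,k'$. If some smooth conic maps to $Z$, then $\widetilde H^{*,*}$
is an exact complex for each of the Milnor operations $Q_0$ and $Q_1$.
\end{theorem}

The operations $Q_0$ and $Q_1$ commute and have bidegrees $(1,0)$ and $(3,1)$, and $Q_0$
is the Bockstein. For $p>q$ we have $\widetilde H^{p+1,q}=H^{p,q}(\check Z,\bZ/2)$.
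Since $H^{q+2}_{\text{\'et}}(k',\bZ_{(2)}(q))=H^{q+1}(k',\bQ_2/\bZ_2(q))$, part (1) gives
\begin{equation}\label{eqvan1}
H^{q+1,q}(\check Z)=0\ \ (q\geq0),\qquad
H^{q+2,q}(\check Z)=H^{q+1,q}(\check Z,\bZ/2)=0\ \ (q\geq2).
\end{equation}
As $Y_E=\cC_E^{\,n}$, the simplicial schemes $\check Y_E$ and $\check\cC_E$ have the same
motive. For $j\geq2$ we have $H^{q+j,q}(\cC_E)=0$, so part (2) shows that
$H^{q+j,q}(\check Y_E)$ is a quotient of $H^{q+j-3,q-1}(\check Y_E)$. By induction from
\eqref{eqvan1},
\begin{equation}\label{eqvan2}
H^{q+j,q}(\check Y_E)=0\qquad\text{for all $q$ and all odd }j>0.
\end{equation}

Let $S_j$ be the finite \'etale $k$-scheme of $j$-element subsets of
${\rm Hom}_k(E,\bar k)$. Thus $S_0=S_n={\rm Spec}\,k$ and $S_1={\rm Spec}\,E$.

\begin{lemma}\label{lemtower}
There is a tower $0=N_{n+1}\to N_n\to\dots\to N_0=\sM(Y)$ with distinguished triangles
\[
N_{j+1}\to N_j\to\sM(\check Y\times S_j)(j)[2j].
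\]
These triangles split over every extension $k'$ of $k$ with $Y(k')\neq\emptyset$.
\end{lemma}

\begin{proof}
We use the slice tower of $\sM(Y)$ \cite[Sections 1, 2]{HK06}. Its layers have the form
$c_j(j)[2j]$ for $0\leq j\leq n$. The complex $c_j$ is concentrated in degrees $\leq0$, and
its cohomology sheaf in degree $0$ is $U\mapsto\CH_j(Y_{k(U)})$. The \'etale
sheafification of this sheaf is the permutation module $\CH_j(\bar Y)$, that is,
$\sM(S_j)$. So we have morphisms $c_j\to\sM(S_j)$. The construction commutes with
extension of the base field.

If $Y(k')\neq\emptyset$, then $Y_{k'}$ is a Weil restriction of $\bP^1$. The decomposition
$\bP^1=\mathbb A^1\cup\{\infty\}$ filters it by closed subsets whose successive
differences are vector bundles of rank $j$ over $S_{j,k'}$. Hence
$\sM(Y_{k'})=\bigoplus_j\sM(S_{j,k'})(j)[2j]$. The slice tower therefore splits over
$k'$, and $c_j\to\sM(S_j)$ is an isomorphism over $k'$.

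This applies to the function field of every smooth variety which maps to $Y$. So the
cone of $c_j\to\sM(S_j)$ vanishes after tensoring with $\sM(Y)$, and hence after tensoring
with $\sM(\check Y)$. Since $\sM(Y)\otimes\sM(\check Y)=\sM(Y)$, the slice tower tensored
with $\sM(\check Y)$ has the required properties.
\end{proof}

\begin{lemma}\label{lemch}
Let $q=2$ or $4$. Every Galois invariant class in $\CH^q(\bar Y)$ which comes from
$\CH^q(Y_E)$ comes from $\CH^q(Y)$.
\end{lemma}

\begin{proof}
All closed points of $Y_E$ have even degree, because $\cC(E)=\emptyset$. The diagonal
$\cC_k\subset Y$ contains a point of degree $2$. This settles the case $q=n$, and the
case $q>n$ is trivial.

Let $n=4$ and $q=2$. The invariant classes have the basis
\[
\gamma=h_1h_3+h_2h_4,\qquad\gamma'=(h_1+h_3)(h_2+h_4).
\]
The class $\gamma'$ is represented over $k$ by $\{P_1=P_3,\ P_2=P_4\}$. The class
$2\gamma=(h_1+\dots+h_4)^2-2\gamma'$ also comes from $Y$. On the other hand,
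$\gamma\cdot(h_1+h_2)(h_2+h_4)$ has degree $1$, and the last two factors are classes of
diagonals in $Y_E$. So $\gamma$ does not come from $Y_E$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemvan}
We have $H^{5,2}(\check Y)=0$, and $H^{i+5,i}(\check Y)=0$ for $i\geq4$.
\end{lemma}

\begin{proof}
Let $(p,q)$ be $(4,2)$ or $(i+4,i)$. Then $H^{p+1,q}(Y)=0$, since $p+1>2q$ or
$p+1>q+\dim Y$. By the triangle $N_1\to\sM(Y)\to\sM(\check Y)$, we have to show that
\begin{equation}\label{eqsurj}
H^{p,q}(Y)\to H^{p,q}(N_1)
\end{equation}
is surjective. The $j$-th layer of the tower contributes
$H^{p-2j,q-j}(\check Y\times S_j)$ to the target.

For $(p,q)=(4,2)$, the layer $j=1$ contributes zero by \eqref{eqvan1}, and $N_3$ has no
cohomology of weight $2$. For $(p,q)=(i+4,i)$, the layer $j=1$ contributes zero by
\eqref{eqvan2}, and the layers $j=2,3$ contribute zero by \eqref{eqvan1}. In particular
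$H^{i+4,i}(N_1)=0$ if $n=2$. We obtain injections
\[
H^{4,2}(N_1)\hookrightarrow H^{0,0}(\check Y\times S_2),\qquad
H^{i+4,i}(N_1)\hookrightarrow H^{i+4,i}(N_4)=K^M_{i-4}(k)\otimes\bZ_{(2)}\quad(n=4).
\]

Let $(p,q)=(4,2)$ or $(8,4)$. These injections show that base change embeds
$H^{2q,q}(N_1)$ in $H^{2q,q}(N_{1,\bar k})=\CH^q(\bar Y)$. The image consists of Galois
invariant classes. They come from $Y_E$, because \eqref{eqsurj} is surjective over $E$ by
\eqref{eqvan2}. Lemma \ref{lemch} now gives surjectivity over $k$.

Let $n=4$ and $i\geq5$. If a quadratic extension $k'/k$ splits $\cC$, the tower splits
over $k'$, so $H^{i+4,i}(Y_{k'})\to K^M_{i-4}(k')\otimes\bZ_{(2)}$ is surjective. By transfer,
the image of $H^{i+4,i}(Y)$ contains all norms from $K^M_{i-4}(k')$. Since forms in five
variables over $k$ are isotropic, every element of $k^\times$ is a reduced norm of the
quaternion algebra of $\cC_k$, hence a norm from some such $k'$. By the projection formula,
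these norm groups generate $K^M_{i-4}(k)$. So \eqref{eqsurj} is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcoh}]
Let $i\geq3$. The field $L^{(m)}$ has an extension of degree $2^m$ which is rational over
$\bC$, so $H^i_\nr(L^{(m)},\bQ/\bZ)$ is killed by $4$. By the norm residue theorem, its
$N$-torsion subgroup is $H^i_\nr(L^{(m)},\bZ/N)$. Since
$H^i_\nr(L^{(m)},\bZ/2)\subset H^0(Y,\cH^i)$, it suffices to prove that $H^0(Y,\cH^i)=0$.

The variety $Y$ is rational over $k(Y)$. Hence both projections induce isomorphisms
$H^0(Y,\cH^i)\to H^0(Y\times Y,\cH^i)$. They coincide, being inverse to the restriction to
the diagonal. Thus $H^0(Y,\cH^i)=H^0(\check Y,\cH^i)$. We have
$H^{i,i}(\check Y,\bZ/2)=H^i(k,\bZ/2)=0$, so Theorem \ref{thV} (1) gives an injection
\[
H^0(Y,\cH^i)\hookrightarrow H^{i+1,i-1}(\check Y,\bZ/2).
\]
We show that the target is zero. For $i=3$, this follows from
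$H^{4,2}(\check Y)=H^{5,2}(\check Y)=0$, which hold by \eqref{eqvan1} and Lemma \ref{lemvan}.

Let $i\geq4$ and $\xi\in H^{i+1,i-1}(\check Y,\bZ/2)=\widetilde H^{i+2,i-1}$. The class
$Q_1Q_0\xi=Q_0Q_1\xi$ is the reduction of an element of $H^{i+5,i}(\check Y)$, so it is zero
by Lemma \ref{lemvan}. Theorem \ref{thV} (3) applies, since $\cC_k\subset Y$. Hence
$Q_0\xi\in Q_1\widetilde H^{i,i-2}$. But $\widetilde H^{q+2,q}=0$ for $q\geq2$ by
\eqref{eqvan1}, so $Q_0\xi=0$. Then $\xi\in Q_0\widetilde H^{i+1,i-1}=0$.

For the last assertion, Tate twists are immaterial over $\bC$. In degree $0$ both groups are
$\bZ/N$, and in degree $1$ they vanish because the fields are unirational. Degree $2$ is
given by Theorem \ref{thH}.
\end{proof}

\section{Proof of Theorem \ref{thprod}}

We need two known results and one lemma.

\begin{theorem}\label{thKM}
{\rm (1) (Kang \cite{Kan14})} For finite groups $G_1$ and $G_2$, we have
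$B_0(G_1\times G_2)=B_0(G_1)\oplus B_0(G_2)$.\\
{\rm (2) (Karpenko and Merkurjev \cite[Theorem 4.4, Remark 4.5]{KM08})} Let $G$ be a finite
$2$-group and $\alpha\in H^2(G,\bC^\times)$. The index of the image of $\alpha$ in
$\Br(\bC(G))$ is the least degree of a projective representation of $G$ with multiplier
$\alpha$.
\end{theorem}

\begin{lemma}\label{lemind}
If $G$ is a group from Table $1$, then every non-zero class in $\Br_\nr(\bC(G))$ has index $2$.
\end{lemma}

\begin{proof}
The index is unchanged by rational extensions. So types $1$ and $2$ are covered by
Proposition \ref{propgen}. For type $3$ we may take the group $G(2^7,1544)$ of
\cite[Section 2, Case 11]{Hos16}. It has $Z(G)=[G,G]=\langle g_5,g_6,g_7\rangle\simeq C_2^3$,
and $\bar G=G/Z(G)\simeq C_2^4$ has the basis $g_1,\dots,g_4$, with
\[
[g_2,g_1]=[g_4,g_3]=g_5,\quad[g_3,g_1]=g_6,\quad[g_3,g_2]=g_7,\quad
[g_4,g_2]=g_5g_6,\quad[g_4,g_1]=1.
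\]
Put $e_{jl}=g_j\wedge g_l$. The kernel $R$ of the commutator map
$\bigwedge^2\bar G\to Z(G)$ has the basis $e_{14}$, $e_{12}+e_{34}$,
$e_{12}+e_{13}+e_{24}$. In the corresponding coordinates, the Pfaffian on $R$ is
$t_2^2+t_2t_3+t_3^2$. Hence $e_{14}$ is the only non-zero decomposable element of $R$.

The group $H^2(\bar G,\bC^\times)$ is dual to $\bigwedge^2\bar G$. A class in it inflates to
zero on $G$ if and only if it kills $R$. It inflates to an element of $B_0(G)$ if and only if
it kills the decomposable elements of $R$. Let $\chi_1,\dots,\chi_4$ be the basis dual to
$g_1,\dots,g_4$. It follows that the three non-zero elements of $B_0(G)$ are inflated from
$\chi_1\wedge\chi_2$, $\chi_1\wedge\chi_3$ and $\chi_1\wedge(\chi_2+\chi_3)$. Each is a cup
product of two quadratic characters, and so gives a quaternion class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thprod}]
Let $G=G_1\times\dots\times G_l$ have $n_m$ factors of type $m$. Let $V_j$ be the regular
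representation of $G_j$, and put $V=\bigoplus_jV_j$. Since $V$ is faithful, $\bC(G)$ is stably
$\bC$-isomorphic to $L=\bC(V)^G$, which is the free compositum of the fields $\bC(G_j)$. By
Theorem \ref{thm}, $L$ depends only on $(n_1,n_2,n_3)$. We show conversely that these numbers
are determined by $L$ up to stable $\bC$-isomorphism.

By Theorem \ref{thKM} (1), each $\alpha\in\Br_\nr(L)$ is uniquely a sum of classes
$\alpha_j\in B_0(G_j)$. Hence
\begin{equation}\label{eq1}
\dim_{\mathbb F_2}\Br_\nr(L)=n_1+n_2+2n_3.
\end{equation}
The irreducible projective representations with multiplier $\alpha$ are the tensor products of
those with multipliers $\alpha_j$. By Theorem \ref{thKM} (2) and Lemma \ref{lemind}, $\alpha$ has
index $2$ exactly when one $\alpha_j$ is non-zero and the others are zero. Therefore
\begin{equation}\label{eq2}
\#\{\alpha\in\Br_\nr(L):{\rm ind}\,\alpha=2\}=n_1+n_2+3n_3.
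\end{equation}

Finally, we have $\bC(G_j)\subset L\subset\bC(V)^{G_j}$. The last field is rational over
$\bC(G_j)$, and it splits $\alpha_{j'}$ for $j'\neq j$. By Lemma \ref{leminv}, $\alpha$ lies in
$U^1(L)$ if and only if $\alpha_j\in U^1(\bC(G_j))$ for all $j$. Let $c$ be the dimension of
$U^1(L^{(3)})\cap\Br_\nr(L^{(3)})$. Theorem \ref{thU} gives
\begin{equation}\label{eq3}
\dim_{\mathbb F_2}\bigl(U^1(L)\cap\Br_\nr(L)\bigr)=n_1+cn_3.
\end{equation}
The left-hand sides of \eqref{eq1}--\eqref{eq3} are invariant under stable $\bC$-isomorphism.
The first two determine $n_3$ and $n_1+n_2$, and the third then determines $n_1$.
\end{proof}

\end{document}
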